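\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\low}[2]{\lVert #1\rVert_{(#2)}}
\newcommand{\accept}{\textsf{accept}}
\newcommand{\reject}{\textsf{reject}}

\title{Identity and Closeness Testing\\ for Multivariate Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding from samples whether two log-concave densities on $\R^d$ are equal or $\eps$-far in total variation distance, where $d$ is fixed. In identity testing one density is known, and in closeness testing neither is. For $d=1$ both problems take $\Theta(\eps^{-9/4})$ samples. For $d\ge2$ we know of no earlier tester that beats learning, which costs $\Omega(\eps^{-(d+4)/2})$ samples.

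We determine the exponent of both problems in every dimension. Identity testing takes $\Theta(\eps^{-(d+8)/4})$ samples. Closeness testing takes the same number for $d\le15$, and $\widetilde\Theta(\eps^{-(d+2)/3})$ samples for $d\ge16$. Knowing one of the densities therefore lowers the exponent exactly when $d\ge17$.

Our testers build on the Fourier approach of Canonne, Diakonikolas, and Stewart. A multivariate log-concave density is not Fourier-concentrated enough for that approach to apply globally. We show that it is concentrated enough locally, in coordinates adapted to the density.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Identity and closeness testing are two of the basic problems of distribution testing~\cite{BFR00}. On a domain of size $k$ they take $\Theta(\sqrt k/\eps^2)$ and $\Theta(\sqrt k/\eps^2+k^{2/3}/\eps^{4/3})$ samples, respectively~\cite{VV14,CDVV14}. On a continuous domain neither is possible without an assumption. Log-concavity is a standard one: it is affine invariant, has no tuning parameter, and covers Gaussians, exponentials, and uniform distributions on convex bodies. This leads to the following task.

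\begin{framed}
\noindent Let $p,q$ be log-concave densities on $\R^d$. How many samples are needed to tell $p=q$ from $\dtv(p,q)\ge\eps$ with probability $2/3$? In \emph{identity testing}, $q$ is given explicitly and $p$ is sampled. In \emph{closeness testing}, both are unknown and both are sampled.
\end{framed}

For $d=1$, Diakonikolas, Kane, and Nikishkin~\cite{DKN15a,DKN15b} showed that the answer is $\Theta(\eps^{-9/4})$ in both cases. Their testers reduce to discrepancies over unions of intervals. Multivariate versions of this method treat axis-aligned rectangles and histograms~\cite{DKP19,DKL24}, which approximate curved boundaries poorly; see also~\cite{BDF26} for testing against restricted distinguishers. The sharp rates for H\"older classes~\cite{Ing87,APS18} do not apply either, since a log-concave density can jump across an unknown convex surface.

\emph{Learning} multivariate log-concave densities has been studied extensively~\cite{KS16,DKS17,CDSS18,KDR19}. In total variation distance, $\widetilde O(\eps^{-(d+5)/2})$ samples suffice~\cite{DKS17}, and the usual Assouad argument with smooth perturbations shows that $\Omega(\eps^{-(d+4)/2})$ are necessary. To our knowledge, it has been open for every $d\ge2$ whether testing is cheaper than learning.

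\subsection{Our Results}

Throughout, $d\ge2$ is fixed and constants may depend on it. Our first result settles identity testing up to a constant factor.

\begin{theorem}[Identity testing]\label{thm:id}
The sample complexity of identity testing for log-concave densities on $\R^d$ is $\Theta(\eps^{-(d+8)/4})$.
\end{theorem}

This is Ingster's rate for densities with two bounded derivatives, so jumps cost nothing when $q$ is known. When $q$ is unknown they do have a cost, but only in high dimension.

\begin{theorem}[Closeness testing]\label{thm:cl}
The sample complexity $n(\eps)$ of closeness testing for log-concave densities on $\R^d$ satisfies
\[
\Omega\big(\eps^{-(d+8)/4}+\eps^{-(d+2)/3}\big)\ \le\ n(\eps)\ \le\ O\big(\eps^{-(d+8)/4}\big)+\widetilde O\big(\eps^{-(d+2)/3}\big).
\]
In particular, $n(\eps)=\Theta(\eps^{-(d+8)/4})$ for $d\le15$, and $n(\eps)=\widetilde\Theta(\eps^{-(d+2)/3})$ for $d\ge16$.
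\end{theorem}

Both problems are thus polynomially cheaper than learning in every dimension. We assume no smoothness, boundedness, or normalization. Two limitations remain: for $d\ge16$ the closeness bounds differ by a power of $\log(1/\eps)$, and we make no claim about running time.

\subsection{Our Techniques and Comparison to Previous Work}

Our starting point is the idea of Canonne, Diakonikolas, and Stewart~\cite{CDS17}. Suppose that a distribution has a small effective support and a small effective Fourier support. Then total variation distance is controlled by $L_2$ distance on a few frequencies, and Plancherel's identity lets one measure Fourier mass by counting collisions. They use this to test \emph{membership} in several discrete families, including univariate log-concave distributions.

Applied directly on $\R^d$, the idea must keep all frequencies up to $1/\eps$, because of jumps. There are $\eps^{-d}$ of them, and the resulting bound $\eps^{-d/2-2}$ is no better than learning. We instead apply it inside many windows, each with its own affine coordinates.

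\paragraph{Regular windows.}
If a log-concave function is bounded above and below on a cube, then frequencies up to $\eta^{-1/2}$ determine it to $L_1$ error $O(\eta)$. We cover most of the mass of $q$ by parallelepipeds of this kind, which get thinner toward the boundary. The total mass of the thin ones decays fast enough that the large ones dominate the cost. This gives $\sqrt{\eps^{-d/2}}/\eps^2$ samples.

\paragraph{Boundary windows.}
If $q$ is unknown, $n$ samples only locate windows of mass about $1/n$. What is left is a union of about $N=n^{(d-1)/(d+1)}$ caps of total mass $\mu=n^{-2/(d+1)}$. In high dimension $\mu\gg\eps$, so the caps must be tested too, at relative accuracy $\eta=\eps/\mu$. Our main analytic lemma shows that two bounded log-concave functions at $L_1$ distance $\eta$ differ by Fourier mass about $\eta^3/h^2$ below frequency $1/h$, for some $h\in[\eta,1]$. For $d\ge4$ the test then succeeds once $N\gtrsim\eta^{-(d+2)}$, that is, once $n\gtrsim\eps^{-(d+2)/3}$.

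\paragraph{Lower bound.}
We cut $N$ caps of a ball along random hyperplanes, and let $p$ and $q$ differ only in the profile of the cut. Each cap receives $O(1)$ samples, too few to locate its hyperplane, and contributes $O(\eta^{d+2})$ to the $\chi^2$ divergence. This matches the condition above.

\paragraph{Sources of the ingredients.}
Our statistic is a windowed kernel two-sample statistic~\cite{AHT94,GBR12}, analyzed like the $L_2$ tester of~\cite{CDVV14}. Using a first sample to flatten the problem follows~\cite{DK16}. The windows are an analogue of economic cap coverings~\cite{BL88}, built from exponential tilts as in~\cite{Kla06,BE15}. Caps of a ball also underlie the estimation lower bound of~\cite{KS16}, and both of our lower bounds use Ingster's second-moment method~\cite{Ing87}.

\subsection{Organization}
Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:test} gives the Fourier subroutine. Section~\ref{sec:local} proves local Fourier concentration, and Section~\ref{sec:windows} constructs the windows. The two testers are in Sections~\ref{sec:id} and~\ref{sec:cl}, and the lower bounds are in Section~\ref{sec:lb}. Appendix~\ref{app} proves three elementary lemmas.

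\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. A subscript indicates further dependence. We assume that $\eps$ is smaller than a suitable constant. We write $Q_R=[-R,R]^d$, and call the $2^d$ unit cubes $\prod_k\pm[R-1,R]$ its \emph{corner cubes}. For a density $f$ we write $f(A)=\int_Af$. Recall that $\dtv(p,q)=\int(q-p)_+$.

\paragraph{Fourier Transform.}
Let $\widehat f(\xi)=\int f(y)e^{-2\pi i\xi\cdot y}dy$, and let $\phi_h$ be the density of $N(0,h^2I)$. We measure the Fourier mass of $f$ below frequency $1/h$ by
\begin{equation}\label{eq:planch}
\low{f}{h}^2:=\int e^{-4\pi^2h^2|\xi|^2}|\widehat f(\xi)|^2d\xi=\|\phi_h*f\|_2^2=\iint\phi_{\sqrt2h}(y-z)f(y)f(z)\,dy\,dz .
\end{equation}
The middle equality is Plancherel's identity.

\paragraph{Tools from Convexity and Probability.}
Log-concavity is preserved by products, affine changes of variable, restriction to convex sets, and convolution~\cite{Pre73}. We also use the following results.

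\begin{fact}[\cite{LV07,KS16}]\label{f:iso}
A log-concave density $g$ with mean $0$ and covariance $I$ satisfies $g(y)\le Ce^{-c|y|}$ for all $y$, and $g(y)\ge c$ for $|y|\le c$.
\end{fact}

\begin{fact}[\cite{BL88,Bar08}]\label{f:wet}
Let $K$ be a convex body and $s>0$. The union of the sets $K\cap H$ of volume at most $s$, where $H$ ranges over halfspaces, has volume at most $Cs^{2/(d+1)}\vol(K)^{(d-1)/(d+1)}$.
\end{fact}

Call two measures \emph{$\gamma$-matched} if, on every intersection of at most $2d$ halfspaces, each is at most twice the other plus $\gamma$. These sets have bounded VC dimension, so the relative deviation inequalities give the following.

\begin{fact}[{\cite[Theorem 5.1]{BBL05}}]\label{f:vc}
With probability at least $0.99$, a distribution and the empirical measure of $n\ge2$ samples from it are $(C\log n/n)$-matched.
\end{fact}

\paragraph{Structural Results on Log-Concave Functions.}
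The next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{l:reg}
Let $f$ be log-concave and $R\ge2$. If $\int_{Q_R}f\le a$, and $\int_Uf\ge1/a$ for each corner cube $U$ of $Q_R$, then $1/a\le f\le a^3$ on $Q_{R-1}$.
\end{lemma}

\begin{lemma}\label{l:tail}
Let $f$ be log-concave, with $f\ge1/a$ on $Q_1$ and $\int f\le A$, where $a,A\ge1$. Then $f(y)\le C_aA^2e^{-|y|/(C_aA)}$ for all $y$.
\end{lemma}

\begin{lemma}\label{l:wet}
Under a log-concave density, any finite union of halfspaces of mass at most $s$ each has mass at most $Cs^{2/(d+1)}$.
\end{lemma}

\section{Testing Low-Frequency Fourier Mass}\label{sec:test}

This section gives the subroutine used by both testers. It does not rely on log-concavity.

\begin{definition}
A \emph{window system} consists of a \emph{mass unit} $m>0$ and finitely many \emph{windows} $(T_i,U_i)$. Here $T_i$ is an invertible affine map and $U_i\subseteq Q_5$ is a Borel set. The \emph{local version} of a density $f$ is
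\[
f_i(y)=|\det T_i|\,f(T_iy)/m,
\]
so that $\int_Af_i=f(T_iA)/m$. We put $E_h=\sum_i\low{(p_i-q_i)\one_{U_i}}{h}^2$.
\end{definition}

\begin{theorem}\label{thm:test}
Consider a system of at most $N$ windows. Suppose that every point lies in at most $a$ of the sets $T_iU_i$, and that $q_i\le a$ on $U_i$ for all $i$. Let $0<h\le1$, $0<\tau\le N$, and $0<\delta<1/2$. There is a test that takes
\[
O_a\Big(\Big(1+\frac{\sqrt N}{mh^{d/2}\tau}\Big)\log\frac1\delta\Big)
\]
samples from each of $p$ and $q$ and, with probability at least $1-\delta$, accepts if $p=q$ and rejects if $E_h\ge\tau$.
\end{theorem}

\noindent\textbf{High-level idea.} By~\eqref{eq:planch}, $E_h$ is a weighted count of nearby pairs, so no Fourier coefficient needs to be computed. The weight is
\[
k(x,x')=\sum_i\one_{T_iU_i}(x)\,\one_{T_iU_i}(x')\,\phi_{\sqrt2h}(T_i^{-1}x-T_i^{-1}x').
\]

\begin{framed}
\noindent\textbf{Algorithm 1:} \texttt{Test-Fourier-Mass}
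\begin{enumerate}
\item Set $n=\lceil C'\sqrt N/(mh^{d/2}\tau)\rceil$, where $C'$ is large in terms of $a$ and $d$.
\item Draw $\mathrm{Poi}(n)$ samples from $p$ and give them sign $+1$. Independently, draw $\mathrm{Poi}(n)$ samples from $q$ and give them sign $-1$. If either count exceeds $100n$, \reject.
\item Compute $Z=\sum ss'k(x,x')$ over ordered pairs of distinct signed samples $(x,s),(x',s')$.
\item If $Z>n^2m^2\tau/2$, \reject. Otherwise, \accept.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $\Delta=p-q$ and $\sigma=p+q$. We have $k(x,x')=\langle\Psi(x),\Psi(x')\rangle$, where
\[
\Psi(x)=\big(\one_{T_iU_i}(x)\,\phi_h(\cdot-T_i^{-1}x)\big)_i\in\textstyle\bigoplus_iL_2(\R^d).
\]
Put $u=\int\Psi\Delta$, so that $\|u\|^2=m^2E_h$. Put $V^2=\iint k(x,x')^2\sigma(x)\sigma(x')$. The moment formulas for Poisson processes give
\[
\E Z=n^2m^2E_h,\qquad
\operatorname{Var}Z=2n^2V^2+4n^3\int\langle\Psi,u\rangle^2\sigma\le2n^2V^2+4n^3m^2E_hV .
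\]
The inequality holds because the operator $\int\Psi\Psi^*\sigma$ has Hilbert--Schmidt norm $V$.

At most $a$ terms of $k(x,x')$ are nonzero, and $\phi_{\sqrt2h}^2\le Ch^{-d}\phi_{\sqrt2h}$. Using~\eqref{eq:planch} and $\sigma=2q+\Delta$, we get
\[
V^2\le C_am^2h^{-d}\sum_i\low{\sigma_i\one_{U_i}}{h}^2\le C_am^2h^{-d}(N+E_h).
\]
Let $\bar E=\max(E_h,\tau)$. Since $\tau\le N$, we have $N+E_h\le2N(\bar E/\tau)^2$. Hence $V\le(C_a/C')\,nm^2\bar E$. For large $C'$ this gives $\operatorname{Var}Z\le(n^2m^2\bar E)^2/40$.

By Chebyshev's inequality, Step~4 errs with probability at most $0.1$. By Markov's inequality, Step~2 rejects with probability at most $0.02$. A majority vote over $O(\log(1/\delta))$ runs finishes the proof.
\end{proof}

\section{Local Fourier Concentration}\label{sec:local}

We now show that $L_1$ distance between log-concave functions is visible at low frequencies. The first lemma assumes that only one of the two functions is regular.

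\begin{lemma}[Regular windows]\label{l:int}
Let $f,g$ be log-concave, with $1/a\le g\le a$ on $Q_5$. For $0<h\le1$,
\[
\int_{Q_1}(g-f)_+\le C_a\big(\low{(f-g)\one_{Q_5}}{h}+h^2\big).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $a$. Let $\kappa=\low{(f-g)\one_{Q_5}}{h}$. The left side is at most $2^da$, so we may assume that $\kappa$ and $h$ are smaller than a suitable constant. Let $\bar f=\phi_h*(f\one_{Q_5})$ and $\bar g=\phi_h*(g\one_{Q_5})$. Then $\|\bar f-\bar g\|_2=\kappa$, so $\int_{Q_6}|\bar f-\bar g|\le C\kappa$.

We first show that $f$ is regular too. We have $\int_{Q_5}f\le2\int_{Q_6}\bar f\le C$. Let $U$ be a corner cube of $Q_5$, and let $U'$ be the concentric cube of side $1/2$. A Gaussian step has length at least $1/4$ with probability $O(h^2)$, so
\[
\int_Uf\ \ge\ \int_{U'}\bar f-Ch^2\int_{Q_5}f\ \ge\ \int_{U'}\bar g-C\kappa-Ch^2\ \ge\ c .
\]
Lemma~\ref{l:reg} gives $c\le f\le C$ on $Q_4$.

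The function $u=\log f$ is concave and bounded on $Q_4$, hence Lipschitz on $Q_3$. For $|z|\le1$, write $\delta_zu(y)=u(y+z)+u(y-z)-2u(y)$. Expanding the exponential gives $|\delta_zf|\le C|\delta_zu|+C|z|^2$ on $Q_1$. Fix a smooth $\zeta$ with $\one_{Q_1}\le\zeta\le\one_{Q_2}$. Since $\delta_zu\le0$ on $Q_2$,
\[
\int_{Q_1}|\delta_zu|\le-\int\zeta\,\delta_zu=-\int u\,\delta_z\zeta\le C|z|^2 .
\]
For $y\in Q_1$, the symmetry of $\phi_h$ and the bound on $\int_{Q_5}f$ give
\[
\bar f(y)-f(y)=\tfrac12\int_{|z|\le1}\phi_h(z)\,\delta_zf(y)\,dz+O(h^2).
\]
Therefore $\int_{Q_1}|\bar f-f|\le Ch^2$. The same holds for $g$, and the triangle inequality completes the proof.
\end{proof}

The second lemma allows both functions to jump anywhere. It rests on the observation that their second derivatives are nearly bounded in $L_{1/2}$.

\begin{lemma}[Boundary windows]\label{l:bd}
Let $f,g\colon\R^d\to[0,1]$ be log-concave and vanish outside $Q_1$. For $0<\eta\le1/2$,
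\[
\|f-g\|_1\le C\eta+C\log(1/\eta)\sum_h\big(h\,\low{f-g}{h}\big)^{2/3},
\]
where $h$ ranges over the powers of two in $[\eta,1]$.
\end{lemma}

\begin{proof}
Write $f^t=\phi_{\sqrt t}*f$ for $0<t\le8$. We claim that, for each coordinate $k$,
\begin{equation}\label{eq:half}
\int|\partial_k^2f^t|^{1/2}\le C\sqrt{\log(16/t)} .
\end{equation}
We may assume that $\int f>0$. Then $f^t=e^{-\varphi}$ with $\varphi$ smooth and convex. Since $f\le\one_{Q_1}$, we have $f^t(y)\le Ce^{-|y|}$. Differentiating the convolution gives $|\partial_k\varphi(y)|\le(|y|+1)/t$.

Consider a unit segment in direction $k$ on which $f^t\le M$ and $|\varphi'|\le A$, where primes denote $\partial_k$. On this segment,
\[
|(f^t)''|^{1/2}\le\sqrt{f^t}\,|\varphi'|+\sqrt{f^t\varphi''}.
\]
The first term equals $2|(\sqrt{f^t})'|$, so by unimodality its integral is at most $4\sqrt M$. For the second, Cauchy--Schwarz gives
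\[
\Big(\int\sqrt{f^t\varphi''}\Big)^2\le\int\sqrt{f^t}\,(1+|\varphi'|)\cdot\int\frac{\sqrt{f^t}\,\varphi''}{1+|\varphi'|}\le5\sqrt M\cdot2\sqrt M\log(1+A).
\]
Integrating over the other coordinates and summing over the unit lattice cubes proves~\eqref{eq:half}.

Let $\Delta=f-g$. H\"older's inequality gives, for any function $w$,
\begin{equation}\label{eq:holder}
\|w\|_1\le\Big(\int|w|^{1/2}\Big)^{2/3}\|w\|_2^{2/3}.
\end{equation}
For $t\in[2h^2,8h^2]$, Plancherel's identity gives $\|\partial_k^2\Delta^t\|_2\le Ch^{-2}\low{\Delta}{h}$. We combine this with~\eqref{eq:half} for $f$ and $g$, with~\eqref{eq:holder}, and with the heat equation $\partial_t\Delta^t=\frac12\sum_k\partial_k^2\Delta^t$. For $\eta\le h\le1$ we obtain
\[
\|\Delta^{2h^2}-\Delta^{8h^2}\|_1\le C\log(1/\eta)\,h^2\big(h^{-2}\low{\Delta}{h}\big)^{2/3}=C\log(1/\eta)\big(h\low{\Delta}{h}\big)^{2/3}.
\]
These differences telescope, leaving two end terms. At the coarse end, $|\Delta^8(y)|\le Ce^{-|y|}$, so~\eqref{eq:holder} gives $\|\Delta^8\|_1\le C\low{\Delta}{1}^{2/3}$. At the fine end, $f$ and $g$ have total variation at most $2$ on each coordinate line. Hence $\|\Delta-\Delta(\cdot+z)\|_1\le C|z|$, and so $\|\Delta-\Delta^t\|_1\le C\eta$ for $t\le8\eta^2$.
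\end{proof}

\section{Covering the Effective Support}\label{sec:windows}

For a small constant $c_1$ and a large constant $C_1$, and for each \emph{level} $j\ge0$, define
\[
r_j=\frac{c_1}{j+1},\qquad m_j=2^{-j}r_j^d,\qquad\mu_j=C_12^{-2j/(d+1)},\qquad N_j=\mu_j/m_j .
\]
We allow $\R^d$ itself as a halfspace.

\begin{proposition}\label{p:win}
Let $\rho$ be a log-concave density. For each $j\ge0$ there are at most $N_j$ invertible affine maps $T_{j,i}$, and halfspaces $H_{j,i}\supseteq T_{j,i}Q_6$, with the following properties.
\begin{enumerate}
\item[(i)] The local version of $\rho$ under $T_{j,i}$, with mass unit $m_j$, lies in $[c,C]$ on $Q_6$.
\item[(ii)] For each $j$, every point lies in at most $C$ of the sets $T_{j,i}Q_6$.
\item[(iii)] $\rho(H_{j,i})\le e2^{-j}$ and $\rho(\bigcup_iH_{j,i})\le\mu_j$.
\item[(iv)] For each $J\ge2$, the sets $T_{j,i}Q_1$ with $j<J$ and the halfspaces $H_{J,i}$ together cover $\R^d$.
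\end{enumerate}
\end{proposition}

Let $X\sim\rho$, and let $\Omega$ be the interior of the support. We measure the depth of a point by
\[
v(x)=\inf_\theta\E\,e^{\theta\cdot(X-x)} .
\]
This function is log-concave and upper semicontinuous. It is at most $1$, and equals $1$ at $\E X$. It vanishes outside $\Omega$, as one sees by scaling the normal of a separating hyperplane. For $x\in\Omega$, the expectation is lower semicontinuous in $\theta$ and tends to infinity with $|\theta|$. So the infimum is positive and is attained at some $\theta_x$. It follows that $v$ is continuous on $\R^d$.

For $x\in\Omega$, define the tilted density
\[
\rho_x(z)=\rho(z)\,e^{\theta_x\cdot(z-x)}/v(x).
\]
It is log-concave, so it has exponential moments, and the first-order condition for $\theta_x$ says that its mean is $x$. Let $\Sigma_x$ be its covariance. Put $\|z\|_x=|\Sigma_x^{-1/2}z|$ and $B_x(r)=\{y:\|y-x\|_x\le r\}$.

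\begin{claim}\label{c:tilt}
There is a constant $c_0>0$ such that the following hold for every $x\in\Omega$.
\begin{enumerate}
\item[(a)] $|\theta_x\cdot z|\le C\,(1+\log(1/v(x)))\,\|z\|_x$ for all $z$.
\item[(b)] If $y\in B_x(c_0)$, then $y\in\Omega$ and $\frac12\|\cdot\|_x\le\|\cdot\|_y\le2\|\cdot\|_x$.
\end{enumerate}
\end{claim}

\begin{proof}
By affine invariance, assume that $x=0$ and $\Sigma_x=I$. Then Fact~\ref{f:iso} applies to $\rho_x$. Its lower bound gives
\[
1=v(x)\int e^{-\theta_x\cdot z}\rho_x(z)\,dz\ge c\,v(x)\,e^{c|\theta_x|},
\]
which proves (a). It also shows that a ball of constant radius about $0$ lies in $\Omega$.

Let $\Lambda(\theta)=\log\int e^{\theta\cdot z}\rho_x(z)dz$. We have $\Lambda(0)=0$, $\nabla\Lambda(0)=0$, and $\nabla^2\Lambda(0)=I$. The upper bound in Fact~\ref{f:iso} bounds the third derivatives of $\Lambda$ near $0$. So $\frac12I\preceq\nabla^2\Lambda\preceq2I$ on a ball $|\theta|\le c'$. If $|y|<c'/4$, the convex function $\Lambda(\theta)-\theta\cdot y$ is positive on the boundary of this ball and zero at its center. It therefore has a minimizer $\theta$ inside. Then $\theta_y=\theta_x+\theta$ and $\Sigma_y=\nabla^2\Lambda(\theta)$, which proves (b).
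\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:win}]
Fix $j$, and let $\Omega_j=\{x:2^{-j-1}<v(x)\le2^{-j}\}$. For $x\in\Omega_j$, put
\[
T_xy=x+r_j\Sigma_x^{1/2}y,\qquad H_x=\{z:\theta_x\cdot(z-x)\ge-1\}.
\]
Markov's inequality gives $\rho(H_x)\le e\,v(x)\le e2^{-j}$. If $c_1$ is small, then $T_xQ_6\subseteq B_x(c_0)$, and Claim~\ref{c:tilt}(a) gives $|\theta_x\cdot(z-x)|\le1$ on $T_xQ_6$. In particular $T_xQ_6\subseteq H_x$. The local version of $\rho$ is
\[
2^jv(x)\,e^{-\theta_x\cdot(T_xy-x)}\,g(r_jy),
\]
where $g$ is $\rho_x$ normalized to mean $0$ and covariance $I$. By Fact~\ref{f:iso}, this lies in $[c,C]$ on $Q_6$.

Consider points $x_i\in\Omega_j$ whose balls $B_{x_i}(r_j/5)$ are disjoint. Each ball has mass at least $cm_j$ and lies in $H_{x_i}$. By Lemma~\ref{l:wet}, there are at most $N_j$ such points if $C_1$ is large. Take a maximal family, and set $T_{j,i}=T_{x_i}$ and $H_{j,i}=H_{x_i}$. Then (i) holds, and (iii) follows from Lemma~\ref{l:wet}.

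For (ii), suppose that $z\in T_{j,i}Q_6$. By Claim~\ref{c:tilt}(b), the ball $B_{x_i}(r_j/5)$ lies in $B_z(Cr_j)$ and occupies a constant fraction of its volume. These balls are disjoint, so there are at most $C$ such indices $i$.

For (iv), let $x\in\Omega_j$. By maximality, $B_x(r_j/5)$ meets some $B_{x_i}(r_j/5)$, say at $z$. Then
\[
\|x-z\|_{x_i}\le2\|x-z\|_z\le4\|x-z\|_x\le4r_j/5,
\]
so $x\in B_{x_i}(r_j)\subseteq T_{j,i}Q_1$. Thus the levels $j<J$ cover $\{v>2^{-J}\}$.

Finally, suppose that $v(z)\le2^{-J}$. The segment from $\E X$ to $z$ contains a point $y$ with $v(y)=2^{-J}$. By the above, $y\in H_{J,i}$ for some $i$. Jensen's inequality gives $\theta_{x_i}\cdot(\E X-x_i)\le\log v(x_i)<-1$, so $\E X\notin H_{J,i}$. The complement of $H_{J,i}$ is convex, and hence $z\in H_{J,i}$.
\end{proof}

\section{The Identity Tester}\label{sec:id}

Both testers begin with the windows of a reference density $\rho$ and a last level $J=O(\log(1/\eps))$. Let $\mathcal W_j$ be the system with mass unit $m_j$ and windows $(T_{j,i},Q_5)$. Let $\mathcal I$ be the union of the sets $T_{j,i}Q_1$ with $j<J$. The following subroutine tests $\mathcal I$.

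\begin{framed}
\noindent\textbf{Algorithm 2:} \texttt{Test-Interior}
\begin{enumerate}
\item For each $j<J$, set $\eps_j=\eps/(4(j+1)^2)$ and $\eta_j=\eps_j/\mu_j$.
\item Run the test of Theorem~\ref{thm:test} on $\mathcal W_j$, with $N=N_j$, $h=c\sqrt{\eta_j}$, $\tau=c\eta_j^2N_j$, and $\delta=1/(20(j+1)^2)$.
\item If any run rejects, \reject. Otherwise, \accept.
\end{enumerate}
\end{framed}

\begin{lemma}\label{l:interior}
Suppose that for every $j<J$ we have $\mu_j\ge\eps/2$, and that the local versions of $q$ in $\mathcal W_j$ lie between two positive constants on $Q_5$. Then Algorithm~2 takes $O(\eps^{-(d+8)/4})$ samples. With probability at least $0.9$, it accepts if $p=q$ and rejects if $\int_{\mathcal I}(q-p)_+\ge\eps/2$.
\end{lemma}

\begin{proof}
We have $\eta_j\le1/2$, so Theorem~\ref{thm:test} applies by Proposition~\ref{p:win}(ii). Its failure probabilities sum to less than $0.1$. This proves completeness.

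Suppose that $\int_{\mathcal I}(q-p)_+\ge\eps/2$. Since $\sum_j\eps_j<\eps/2$, some level $j$ satisfies
\[
\sum_i\int_{Q_1}(q_i-p_i)_+\ge\eps_j/m_j=\eta_jN_j .
\]
Apply Lemma~\ref{l:int} in each window. The terms $Ch^2$ sum to at most $\eta_jN_j/2$. Hence $\sum_i\low{(p_i-q_i)\one_{Q_5}}{h}\ge\eta_jN_j/(2C)$. Cauchy--Schwarz gives $E_h\ge\tau$, so this level rejects.

It remains to count samples. We have $m_j=\Theta\big(\mu_j^{(d+1)/2}(j+1)^{-d}\big)$, so at level $j$
\[
\frac{\sqrt{N_j}}{m_jh^{d/2}\tau}\le C\,\frac{\eta_j^{-2-d/4}}{\sqrt{m_j\mu_j}}\le C(j+1)^C\mu_j^{5/4}\,\eps^{-2-d/4}.
\]
Since $\mu_j$ decays geometrically, the total over all levels and repetitions is $O(\eps^{-2-d/4})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:id}]
Take $\rho=q$, and let $J\ge2$ be the least level with $\mu_J\le\eps/2$. Run Algorithm~2, simulating the samples from $q$. The hypotheses of Lemma~\ref{l:interior} hold by the choice of $J$ and Proposition~\ref{p:win}(i). By parts (iii) and (iv) of the proposition, $q(\R^d\setminus\mathcal I)\le\eps/2$. So $\dtv(p,q)\ge\eps$ implies $\int_{\mathcal I}(q-p)_+\ge\eps/2$.
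\end{proof}

\section{The Closeness Tester}\label{sec:cl}

We now obtain $\rho$ from samples, stop at a coarser level, and test the remaining halfspaces with Lemma~\ref{l:bd}. For a large constant $C_2$, set
\[
L=\log_2(1/\eps),\qquad J=\Big\lceil\frac{d+2}{3}L\Big\rceil,\qquad K=L^{C_2},\qquad m'=K^{d+1}m_J,\qquad\eta=\frac{c\,\eps}{m'N_J}.
\]
Up to powers of $L$, these parameters satisfy
\begin{equation}\label{eq:par}
m'\approx\eps^{(d+2)/3},\qquad\eta\approx\eps^{(d-1)/(3(d+1))},\qquad N_J\approx\eta^{-(d+2)} .
\end{equation}
In particular, $\eps\le\eta\le1/2$. Also $\mu_J\le1$, and $\mu_j\ge\eps$ for $j<J$.

Given $\rho$, define the \emph{boundary system} as follows. Its mass unit is $m'$, and its windows are
\[
T_i'(y)=T_{J,i}(Ky),\qquad U_i=Q_1\cap(T_i')^{-1}\Big(H_{J,i}\setminus\bigcup_{l<i}H_{J,l}\Big).
\]
Each $U_i$ is convex, and the sets $T_i'U_i$ are disjoint.

\begin{framed}
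\noindent\textbf{Algorithm 3:} \texttt{Test-Closeness}
\begin{enumerate}
\item Let $\gamma=c\,m_J$. Draw $O(\gamma^{-1}\log(1/\gamma))$ samples from each of $p$ and $q$.
\item Find a log-concave density $\rho$ that is $\gamma$-matched with both empirical measures. If there is none, \reject.
\item Run Algorithm~2 with the windows of $\rho$.
\item For each power of two $h\in[\eta,1]$, run the test of Theorem~\ref{thm:test} on the boundary system, with $N=N_J$, $\tau=c\eta^3N_J/(h^2L^6)$, and $\delta=1/(40L)$.
\item If any run rejects, \reject. Otherwise, \accept.
\end{enumerate}
\end{framed}

\subsection{Analyzing the Subroutines}

By Fact~\ref{f:vc}, with probability at least $0.98$ both $p$ and $q$ are $\gamma$-matched with their empirical measures. We condition on this event. If Step~2 finds $\rho$, then for $f\in\{p,q\}$ and every intersection $A$ of at most $2d$ halfspaces,
\begin{equation}\label{eq:match}
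f(A)\le4\rho(A)+3\gamma,\qquad\rho(A)\le4f(A)+3\gamma .
\end{equation}

\begin{claim}[The windows of $\rho$ fit $p$ and $q$]\label{c:fit}
Assume~\eqref{eq:match}, and let $f\in\{p,q\}$.
\begin{enumerate}
\item[(a)] For $j\le J$, the local versions of $f$ in $\mathcal W_j$ lie in $[c,C]$ on $Q_5$.
\item[(b)] The local versions of $f$ in the boundary system are at most $1$ on $U_i$.
\item[(c)] The set $\bigcup_iH_{J,i}\setminus\bigcup_iT_i'U_i$ has $f$-mass at most $\eps/4$.
\end{enumerate}
\end{claim}

\begin{proof}
Apply~\eqref{eq:match} to the images under $T_{j,i}$ of $Q_6$ and of its corner cubes. By Proposition~\ref{p:win}(i), these have $\rho$-mass $\Theta(m_j)$. Since $\gamma\le cm_j$ with $c$ small, they also have $f$-mass $\Theta(m_j)$. Lemma~\ref{l:reg} gives (a).

Let $F$ be the local version of $f\one_{H_{J,i}}$ under $T_{J,i}$, with mass unit $m_J$. It is log-concave. By (a), and since $T_{J,i}Q_1\subseteq H_{J,i}$, we have $F\ge c$ on $Q_1$. By~\eqref{eq:match} and Proposition~\ref{p:win}(iii), $\int F\le C2^{-J}/m_J\le CL^d$. If $C_2$ is large, Lemma~\ref{l:tail} gives
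\[
F\le K,\qquad\int_{\R^d\setminus Q_K}F\le\eps/4 .
\]
On $U_i$, the local version of $f$ in the boundary system is $F(Ky)/K$, which proves (b). The mass in (c) is at most $N_jm_j\eps/4$ with $j=J$, that is, at most $\mu_J\eps/4\le\eps/4$.
\end{proof}

\begin{claim}[Testing the boundary]\label{c:bd}
Assume~\eqref{eq:match}. With probability at least $0.95$, all runs in Step~4 accept if $p=q$, and some run rejects if $\int_{\bigcup_iH_{J,i}}(q-p)_+\ge\eps/2$.
\end{claim}

\begin{proof}
Theorem~\ref{thm:test} applies by Claim~\ref{c:fit}(b), and $\tau\le N_J$ because $h\ge\eta$. There are at most $2L$ runs, so all of them meet their guarantee with probability at least $0.95$.

In the second case, let $\Delta_i=(p_i-q_i)\one_{U_i}$. Claim~\ref{c:fit}(c) gives $\sum_i\|\Delta_i\|_1\ge\eps/(4m')$. Apply Lemma~\ref{l:bd} to each pair $p_i\one_{U_i},q_i\one_{U_i}$. By the choice of $\eta$, the terms $C\eta$ sum to at most $\eps/(8m')$. Hence some $h$ satisfies
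\[
c\,\eta N_J/L^2\le\sum_i\big(h\low{\Delta_i}{h}\big)^{2/3}\le N_J^{2/3}\,(h^2E_h)^{1/3},
\]
where the last step is H\"older's inequality. Thus $E_h\ge\tau$ for this $h$.
\end{proof}

\subsection{Putting It Together}

The next two lemmas prove the upper bound in Theorem~\ref{thm:cl}.

\begin{lemma}[Completeness and soundness]
With probability at least $2/3$, Algorithm~3 accepts if $p=q$ and rejects if $\dtv(p,q)\ge\eps$.
\end{lemma}

\begin{proof}
If $p=q$, then $q$ itself is a valid choice in Step~2, so that step does not reject. Whenever some $\rho$ is found, Claim~\ref{c:fit}(a) supplies the hypothesis of Lemma~\ref{l:interior}. So if $p=q$, Steps~3 and~4 accept.

If $\dtv(p,q)\ge\eps$ and some $\rho$ is found, then by Proposition~\ref{p:win}(iv), the function $(q-p)_+$ has integral at least $\eps/2$ over $\mathcal I$ or over $\bigcup_iH_{J,i}$. Accordingly, Step~3 or Step~4 rejects. The total failure probability is at most $0.02+0.1+0.05$.
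\end{proof}

\begin{lemma}[Sample complexity]
Algorithm~3 takes $O(\eps^{-(d+8)/4})+\widetilde O(\eps^{-(d+2)/3})$ samples.
\end{lemma}

\begin{proof}
Step~1 takes $\widetilde O(\eps^{-(d+2)/3})$ samples, and Step~3 takes $O(\eps^{-(d+8)/4})$. By~\eqref{eq:par}, up to powers of $L$, the run at scale $h$ in Step~4 takes
\[
\frac{h^{2-d/2}}{m'\sqrt{N_J}\,\eta^3}\approx\eps^{-(d+2)/3}\Big(\frac\eta h\Big)^{(d-4)/2}
\]
samples. For $d\ge4$ this is at most $\eps^{-(d+2)/3}$. For $d\in\{2,3\}$ it is at most $\eps^{-(d+2)/3}/\eta=O(\eps^{-2})$, which is dominated by Step~3.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

The first bound is the classical smooth perturbation argument. It applies to closeness testing as well, since a closeness tester can test identity.

\begin{theorem}
Identity testing requires $\Omega(\eps^{-(d+8)/4})$ samples.
\end{theorem}

\begin{proof}
Let $q$ be the standard Gaussian density. Fix a smooth $\psi\not\equiv0$, supported in $(0,1)^d$, with $\int\psi=0$ and sufficiently small $C^2$ norm. Let $1/h$ be an integer, and split $[0,1]^d$ into cubes $z+[0,h]^d$. For signs $s_z$, put
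\[
p_s(x)=q(x)+h^2\sum_zs_z\,\psi\big((x-z)/h\big).
\]
The perturbation is small in $C^2$ and $\nabla^2\log q=-I$, so $p_s$ is a log-concave density. Also $\dtv(p_s,q)=ch^2$, and we choose $h=\Theta(\sqrt\eps)$ so that this is at least $\eps$.

Let $b_z=h^4\int\psi((x-z)/h)^2/q(x)\,dx\le Ch^{d+4}$. For independent uniform signs $s,s'$,
\[
1+\chi^2\big(\E_sp_s^{\otimes n}\,\big\|\,q^{\otimes n}\big)=\E\Big(1+\sum_zs_zs_z'b_z\Big)^n\le\exp\Big(\frac{n^2}2\sum_zb_z^2\Big)\le\exp(Cn^2h^{d+8}).
\]
A tester therefore needs $n=\Omega(h^{-(d+8)/2})$ samples.
\end{proof}

\begin{theorem}\label{thm:lb}
Closeness testing requires $\Omega(\eps^{-(d+2)/3})$ samples.
\end{theorem}

\paragraph{The instances.}
Let $S$ be the distribution function of the density proportional to $\exp(-1/(t(1-t)))$ on $(0,1)$. It is smooth, nondecreasing, and log-concave. It equals $0$ for $t\le0$ and $1$ for $t\ge1$. Since $\log S$ is not affine on $(0,1)$, its second derivative is negative on some closed subinterval. Fix a smooth $\zeta\not\equiv0$ supported there, and let $\psi=\zeta^{(d)}$ be its $d$-th derivative. Scale $\zeta$ down so that $S\pm\psi$ are log-concave with values in $[0,1]$.

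For small $r>0$, let $b(x)=S((1-|x|^2)/r^2)$. This function is log-concave and supported in the unit ball. Choose $N=\Theta(r^{-(d-1)})$ unit vectors $u_i$ at mutual distance at least $8r$. The caps
\[
D_i=\{x:|x|\le1,\ x\cdot u_i>1-8r^2\}
\]
are disjoint, since $D_i$ lies in the open ball of radius $4r$ about $u_i$.

For cap $i$, use coordinates $x=(1-r^2y_d)u_i+ry'$ with $y'\perp u_i$. The Jacobian is $r^{d+1}$, and
\[
b=S(2y_d-r^2y_d^2-|y'|^2).
\]
The unit ball lies in $\{|y'|^2\le2y_d\}$, and $D_i$ is its part with $y_d<8$. So $|y'|\le4$ on $D_i$, and each $y$-derivative of $b$ is bounded there, uniformly in $r$.

Let $\eta=c_3N^{-1/(d+2)}$ for a small constant $c_3$. For $\omega=(\alpha,\beta)$ with $\alpha\in[1,2]$, $\beta\in\R^{d-1}$, and $|\beta|\le1$, put
\[
t_\omega(y)=(y_d-\alpha-\beta\cdot y')/\eta .
\]
On the unit ball, $t_\omega\ge1$ whenever $y_d\ge7$.

Independently for each cap, toss a fair coin to decide whether it is \emph{cut}, and draw a uniform $\omega_i$ and a uniform sign $s_i$. With each factor written in the coordinates of its own cap, let
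\[
f_0=b\prod_{i\text{ cut}}S(t_{\omega_i}),\qquad f_1=b\prod_{i\text{ cut}}(S+s_i\psi)(t_{\omega_i}).
\]
Both functions are log-concave. On the unit ball, the $i$-th factor equals $1$ outside $D_i$. In a \textsf{yes}-instance, $p=q\propto f_0$. In a \textsf{no}-instance, $p\propto f_1$ and $q\propto f_0$.

\begin{claim}\label{c:far}
With probability at least $0.99$, a \textsf{no}-instance has $\dtv(p,q)\ge cr^2\eta$.
\end{claim}

\begin{proof}
We have $b=1$ where $|y'|\le1/4$ and $0\le t_\omega\le1$. So each cut cap contributes at least $cr^{d+1}\eta$ to $\|f_1-f_0\|_1$. With probability at least $0.99$, at least $N/4$ caps are cut, and then $\|f_1-f_0\|_1\ge cr^2\eta$.

The integrals $Z_0,Z_1$ of $f_0,f_1$ lie in $[c,C]$. Both functions equal $1$ on the ball of radius $1/2$, so $|Z_1-Z_0|\le C\|p-q\|_1$. Hence
\[
\|f_1-f_0\|_1\le Z_1\|p-q\|_1+|Z_1-Z_0|\le C\|p-q\|_1 .\qedhere
\]
\end{proof}

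The next claim says that the perturbation is nearly orthogonal to any cut along a different hyperplane.

\begin{claim}\label{c:orth}
Let $\delta=|\omega-\omega'|$ and $\kappa=\eta\min(1,\eta/\delta)^d$. For $G\in\{1-S,\psi\}$,
\[
\Big|\int\psi(t_\omega)\,G(t_{\omega'})\,b\,dy\Big|\le C\kappa .
\]
\end{claim}

\begin{proof}
The smooth function $\zeta(t_\omega)b$ is supported in a compact part of the cap of $y$-volume $O(\eta)$. This proves the claim when $\delta\le4\eta$. Assume that $\delta>4\eta$, and write $\omega'=(\alpha',\beta')$.

Suppose first that $|\beta-\beta'|\ge\delta/10$. Let $w=(\beta-\beta')/|\beta-\beta'|$ and $z=(w,\beta'\cdot w)$. Then $\partial_zt_{\omega'}=0$ and $\partial_zt_\omega=-|\beta-\beta'|/\eta$. Hence
\[
\psi(t_\omega)=\big(-\eta/|\beta-\beta'|\big)^d\,\partial_z^d\big[\zeta(t_\omega)\big].
\]
Integrate by parts $d$ times in direction $z$. All derivatives fall on $b$, and we get the bound $C\eta(\eta/\delta)^d$.

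Otherwise $|\alpha-\alpha'|\ge0.9\delta$. Since $|y'|\le4$ on the cap, $t_\omega-t_{\omega'}$ has constant sign there and absolute value at least $\delta/(2\eta)>2$. So $G(t_{\omega'})$ is constant on the support of $\psi(t_\omega)b$. Integrating by parts $d$ times in $y_d$ gives the bound $C\eta^{d+1}$. This is $O(\kappa)$, because $\delta\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $n=r^{-(d+1)}$. We observe two Poisson processes, independent given the instance. Their intensities are $(nf_0,nf_0)$ in a \textsf{yes}-instance and $(nf_1,nf_0)$ in a \textsf{no}-instance. Outside the caps the two experiments coincide, and different caps are independent. It therefore suffices to study one cap, in its $y$-coordinates.

Take as reference law two independent processes of intensity $b$ on the cap. For $0\le G\le1$, the likelihood ratio of intensity $Gb$ against $b$ is $L_G=e^{\int(1-G)b}\prod_yG(y)$, where $y$ ranges over the observed points. Under the reference law,
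\begin{equation}\label{eq:poi}
\E[L_GL_{G'}]=\exp\int(1-G)(1-G')\,b .
\end{equation}
Write $S_\omega=S(t_\omega)$ and $\psi_\omega=\psi(t_\omega)$, and let $L,L'$ refer to the two processes. The likelihood ratios of the two experiments are
\[
\ell_0=\tfrac12+\tfrac12\E_\omega\big[L_{S_\omega}L'_{S_\omega}\big],\qquad
\ell_1=\tfrac12+\tfrac12\E_{\omega,s}\big[L_{S_\omega+s\psi_\omega}L'_{S_\omega}\big].
\]
Since $\ell_0\ge1/2$, the $\chi^2$ divergence between them is at most $2\E(\ell_1-\ell_0)^2$. By~\eqref{eq:poi}, this equals
\[
\tfrac12\,\E_{\omega,\omega'}\Big[e^{2A}\Big(\E_{s,s'}e^{-sB_1-s'B_2+ss'B_3}-\cosh B_1-\cosh B_2+1\Big)\Big],
\]
where
\begin{align*}
A&=\int(1-S_\omega)(1-S_{\omega'})b, & B_1&=\int\psi_\omega(1-S_{\omega'})b,\\
B_2&=\int\psi_{\omega'}(1-S_\omega)b, & B_3&=\int\psi_\omega\psi_{\omega'}b .
\end{align*}
We have $A\le C$, and $B_1,B_2,B_3=O(\kappa)$ by Claim~\ref{c:orth}. The first-order terms vanish on averaging over the signs, so the inner parenthesis is $O(\kappa^2)$. The parameter $\omega$ has bounded density in $\R^d$. Thus the divergence in one cap is at most
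\[
C\,\E\kappa^2\le C\eta^2\Big(\eta^d+\int_\eta^3(\eta/\delta)^{2d}\delta^{d-1}d\delta\Big)\le C\eta^{d+2}.
\]
Over all caps it is at most $(1+C\eta^{d+2})^N-1$. For small $c_3$, the two experiments are therefore within total variation distance $0.1$.

With probability at least $0.99$, both processes have at least $cn$ points. Given the instance and the counts, the points in random order are independent samples from $p$ and $q$. By Claim~\ref{c:far}, a tester for distance $cr^2\eta$ that used $cn$ samples would distinguish the experiments with advantage at least $0.3$, a contradiction.

Finally, $r^2\eta=\Theta(r^{3(d+1)/(d+2)})$. Choosing $r=C\eps^{(d+2)/(3(d+1))}$ makes the distance at least $\eps$ and gives $n=\Theta(\eps^{-(d+2)/3})$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{l:reg}]
Each corner cube contains a point where $f\ge1/a$. For any vector $u$, the point in the corner matching the signs of $u$ has inner product at least $(R-1)\|u\|_1$ with $u$. So the convex hull of these points contains $Q_{R-1}$, and $f\ge1/a$ there.

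For $y\in Q_{R-1}$, log-concavity gives $f\ge\sqrt{f(y)/a}$ on $(y+Q_{R-1})/2$. This set lies in $Q_R$ and has volume at least $1$. Hence $\sqrt{f(y)/a}\le a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tail}]
For any $y$, we have $f\ge\sqrt{f(y)/a}$ on $(y+Q_1)/2$, which has volume $1$. So $f\le aA^2$ everywhere.

The convex set $\{f\ge1/(ea)\}$ contains the unit ball and has volume at most $eaA$. If it contains $y$, then it contains a cone of volume $c|y|$. It therefore lies in an open ball about $0$ of radius $R=C_aA$. For $|y|\ge R$, we get $f(Ry/|y|)\le f(0)/e$, and log-concavity along the ray gives $f(y)\le f(0)e^{-|y|/R}$. Together, the two bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wet}]
Let $\rho$ be the density and $W$ the union. By affine invariance, assume that $\rho$ has mean $0$ and covariance $I$. By Fact~\ref{f:iso}, the convex set $K_t=\{\rho\ge t\}$ is empty for $t>C$, and has volume at most $C\log^d(2C/t)$ otherwise. Each of the halfspaces meets $K_t$ in volume at most $s/t$. Fact~\ref{f:wet} gives
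\[
\rho(W)=\int_0^C\vol(W\cap K_t)\,dt\le Cs^{2/(d+1)}\int_0^Ct^{-2/(d+1)}\log^d(2C/t)\,dt .
\]
The last integral is finite because $d\ge2$.
\end{proof}

\end{document}
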